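\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand\cu{\operatorname{cu}}
\newcommand\ind{\operatorname{ind}}
\newcommand\ran{\operatorname{ran}}
\newcommand\nul{\operatorname{null}}
\newcommand\Id{\operatorname{Id}}
\newcommand\pa{\partial}
\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\CI{\mathcal C^{\infty}}
\newcommand\CIc{\mathcal C^{\infty}_c}
\newcommand\dCI{\dot{\mathcal C}^{\infty}}
\newcommand\tP{\tilde P}
\newcommand\hP{\widehat P}

\begin{document}

\title[Invertible perturbations of cusp families]
{Invertible perturbations of elliptic cusp families without Bott periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
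We give a short proof of the theorem of Melrose and Rochon that an elliptic
family of cusp pseudodifferential operators, on a fibration by compact
manifolds with boundary, becomes invertible after the addition of a family of
order $-\infty.$ The normal operator is made to act on the product of the
boundary with a short circle, twisted by a flat line bundle. Fourier series
identify the index of the resulting family with that of the indicial family,
and a $2\times2$ matrix of cut-off functions shows that this index vanishes.
The proof uses no index formula, no form of Bott periodicity and no
information on the homotopy groups of the cusp smoothing group.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $M\longrightarrow B$ be a smooth fibration of compact manifolds whose
fibre $Z$ is connected and has non-empty boundary, and let
$P\in\Psi^m_{\cu}(M/B;E,F)$ be an elliptic family of cusp pseudodifferential
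operators of any real order. Melrose and Rochon \cite[Theorem~1]{MR} proved
that there is a smooth family $Q\in\Psi^{-\infty}_{\cu}(M/B;E,F)$ such that
$P+Q$ is invertible on every fibre. We give a direct proof of this result,
which is Theorem~\ref{main} below. It rests on the identity
\begin{equation}
(N_s\oplus\hP)\,W_s=W_s\,(N_r\oplus\hP)+\text{compact},\qquad -r\le s\le r.
\tag{1}\label{key}
\end{equation}
Here $N_s$ is the normal operator of $P$ acting on
$(\bbR/\ell\bbZ)\times\pa Z$ with holonomy $e^{i\ell s},$ where $\ell=\pi/r.$
The operator $\hP$ is an invertible matrix built from an elliptic operator on
$Z$ and its parametrix, and $W_s$ is an invertible matrix of functions, equal
to the identity at $s=\pm r.$ If the circle is short, then $N_s$ is the direct
sum of the indicial family $I(P,s)$ and an invertible operator. So \eqref{key}
shows that the indicial family has trivial index, and $P$ can be made
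Fredholm. Its index is then cancelled by a shift operator on the cylindrical
end.

The vanishing of the index of the indicial family is an instance of cobordism
invariance. For Dirac operators, Melrose and Piazza \cite{MP} showed that such
vanishing is what allows Fredholm boundary conditions to be chosen
continuously over the base. In \cite{MR} the theorem is proved first for a
single operator, and then for families by obstruction theory, using the weak
contractibility of the group of invertible elements of
$\Id+\Psi^{-\infty}_{\cu}.$ The contractibility comes from a Serre fibration
whose base and fibre have homotopy groups given by Bott periodicity. The
connecting maps are computed with normalized Chern forms, a regularized trace
and the trace-defect formula. Taylor \cite{Taylor} has recently carried this
computation over to periodic ends.

There are other approaches to parts of that argument. Lakos \cite{Lakos}
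contracts the closely related pointed stable Toeplitz group by explicit
formulas. For the b-calculus, the obstruction to a stable Fredholm
perturbation can be computed in the K-theory of $C^*$-algebras, which relies
on periodicity; see \cite{MN,CL} and, for families, \cite{Thiry}. Carvalho
\cite{Carvalho} derives the cobordism invariance of the families index from
the push-forward properties established by Atiyah and Singer in \cite{AS}.
Moroianu \cite{Moroianu} avoids periodicity by means of non-commutative
residues, and obtains the numerical statement. The proof below needs only the
basic properties of the cusp calculus and the definition of the index bundle.
It bypasses the contractibility theorem of \cite{MR}, which we do not reprove.

The individual devices are borrowed. Cutting and pasting with a matrix of
cut-off functions is the method of Bunke's version \cite{Bunke} of the
relative index theorem of Gromov and Lawson \cite{GL}. The idea of deducing
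cobordism invariance from the locality of an index is due to Higson
\cite{Higson}, following Roe. The operators $N_s$ are the classical
Floquet--Bloch operators, and $\hP$ is the matrix which defines the connecting
map in K-theory. Lemma~\ref{zero} is a standard property of the index bundle.
The last step is the families version of the index correction in
\cite[Corollary~1]{MR}, with Toeplitz operators as in \cite{AtiyahBott}. Our
contribution is the combination of the short circle with \eqref{key}, which we
have not seen elsewhere.

Section~\ref{S.index} recalls the index bundle. The operators $N_s$ are
introduced in Section~\ref{S.circle} and \eqref{key} is proved in
Section~\ref{S.cob}. The theorem follows in Section~\ref{S.inv} when
$\dim Z\ge2.$ That argument, like the one in \cite{MR}, uses the fact that
$L^2(\pa Z)$ is infinite dimensional, so the case of an interval is treated by
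hand in Section~\ref{S.one}. The notation and the properties of the calculus
which we use, labelled (C1)--(C3), are collected in the Appendix.

\section{The index bundle}\label{S.index}

Let $(T,T_0)$ be either $(B,\emptyset)$ or
$([-r,r]\times B,\{\pm r\}\times B).$ We consider families of operators
$A:\cH\longrightarrow\cH'$ between bundles of Sobolev spaces over $T,$ or
direct summands of such bundles. Families are always norm continuous in the
local trivializations induced by those of the underlying fibrations and vector
bundles. Call $A$ \emph{admissible} if it is Fredholm over $T$ and invertible
over $T_0.$

The index of an admissible family is defined as follows (compare
\cite[Appendix]{AtiyahK} and \cite[\S2]{AS}). By compactness there is a bundle
map $f:T\times\bbC^n\longrightarrow\cH'$ with $\ran A+\ran f=\cH'.$ Then
\[
V=\{(u,c)\in\cH\oplus\bbC^n;\ Au=fc\}
\]
is a vector bundle, trivialized over $T_0$ by $p(u,c)=c.$ It therefore
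descends to a bundle $V/p$ over $T/T_0$ with fibre $\bbC^n$ at the base point;
if $T_0$ is empty, this is an added isolated point. Set
\[
\ind A=[V/p]-n\in\tilde K^0(T/T_0)=K^0(T,T_0).
\]
A homotopy of $(A,f)$ does not change the isomorphism class of $V/p,$ and
replacing $f$ by $(f,0)$ adds a trivial bundle to it. Comparing two choices
$f,$ $f'$ with $(f,f')$ shows that the index is well defined. It vanishes for
invertible families, is additive under direct sums and is invariant under
admissible homotopies. Hence it is unchanged by the addition of a compact
family vanishing over $T_0,$ and the usual rotation shows that it is additive
under composition.

We shall use the following \emph{general position} statement. If $\cH'$ is a
bundle of Sobolev spaces with infinite dimensional fibres, then any
$f:T\times\bbC^n\longrightarrow\cH'$ is a uniform limit of fibrewise injective
maps given by smooth sections. Indeed, over a closed coordinate ball we may
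approximate $f$ by a smooth family of maps into a fixed subspace $\bbC^d,$
with $2(d-n+1)>\dim T.$ The non-injective maps $\bbC^n\longrightarrow\bbC^d$
have real codimension $2(d-n+1),$ so by Sard's theorem a small translate of
the family avoids them. Since injectivity is an open condition, we can treat
finitely many balls in turn and then smooth the result.

\begin{lemma}\label{zero}
Let $A$ be an admissible family between bundles of Sobolev spaces with
infinite dimensional fibres. If $\ind A=0,$ then $A+\kappa$ is invertible over
$T$ for some smooth family $\kappa$ which vanishes near $T_0$ and has smooth
kernels compactly supported in the interior of the fibres.
\end{lemma}

\begin{proof}
The bundle $V/p$ is stably trivial, so we may make it trivial by appending
zeros to $f.$ It stays trivial after a small perturbation which makes $f$
injective. Now $V$ is identified with $A^{-1}(\ran f)\subset\cH,$ and $A=fp$
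on $V.$ A trivialization of $V/p,$ normalized at the base point, is an
isomorphism $\tau:V\longrightarrow T\times\bbC^n$ equal to $p$ over $T_0.$ Put
$\kappa=f(\tau-p)$ on $V$ and $\kappa=0$ on $V^\perp.$ Then $A+\kappa$ maps
$V$ isomorphically onto $\ran f,$ and it induces the same bijection
$\cH/V\longrightarrow\cH'/\ran f$ as $A$ does. So it is invertible.

This $\kappa$ is continuous, has finite rank and vanishes over $T_0.$ By a
partition of unity on $T,$ it is a uniform limit of families of the kind in
the statement. Any sufficiently close one will do.
\end{proof}

\section{The normal operator on a short circle}\label{S.circle}

Fix an elliptic family $P\in\Psi^m_{\cu}(M/B;E,F),$ and let $N$ be its normal
operator. It acts on the cylinders $\bbR_t\times Y_b,$ where $Y_b=\pa Z_b$ and
$b\in B.$ By (C2) we can choose $r>0$ so that $I(P,s)$ is invertible for
$|s|\ge r.$ Thus the indicial family $I(P)$ is admissible over
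\[
(T,T_0)=([-r,r]\times B,\{\pm r\}\times B).
\]

Put $\ell=\pi/r.$ For $|s|\le r,$ let $\cK^k_s(E)$ be the space of sections of
$E$ over $\bbR\times Y_b$ which are locally in $H^k$ and satisfy
\[
u(t+\ell)=e^{i\ell s}u(t).
\]
Multiplication by $e^{-ist}$ identifies it with a Sobolev space on the closed
manifold $(\bbR/\ell\bbZ)\times Y_b,$ and this makes these spaces into a
bundle over $T.$ Since $N$ is translation invariant and its kernel decreases
rapidly in $t-t',$ it defines operators
\[
N_s:\cK^m_s(E)\longrightarrow\cK^0_s(F).
\]
Split the kernel of $N$ into a part supported in $|t-t'|<\ell/2$ and a
Schwartz part. This shows that $e^{-ist}N_se^{ist}$ is a smooth family of
pseudodifferential operators on $(\bbR/\ell\bbZ)\times Y_b,$ with the same
principal symbol as $N.$ In particular $N_s$ is Fredholm. At both ends of the
interval the sections are antiperiodic, so
\begin{equation}
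\cK^k_{-r}=\cK^k_r,\qquad N_{-r}=N_r.
\label{ends}
\end{equation}

\begin{proposition}\label{circle}
The family $(N_s)$ is admissible, and its index is $\ind I(P).$
\end{proposition}

\begin{proof}
An element of $\cK^k_s$ has a Fourier series
$\sum_{j\in\bbZ}e^{i(s+2rj)t}u_j,$ and $N_s$ acts on the coefficient $u_j$ by
$I(P,s+2rj).$ Separating the term $j=0$ from the others gives
\[
N_s=I(P,s)\oplus N'_s.
\]
For $j\ne0$ we have $|s+2rj|\ge r,$ so $I(P,s+2rj)$ is invertible. The
Fredholm operator $N'_s$ is therefore injective with dense range, and hence
invertible.
\end{proof}

\section{Cobordism invariance}\label{S.cob}

\begin{proposition}\label{cob}
The index of the indicial family, $\ind I(P)\in K^0(T,T_0),$ is zero.
\end{proposition}

\begin{proof}
We construct $\hP$ and $W_s,$ and then verify \eqref{key}.

Over the collar, the principal symbol of $P$ is a smooth function $\sigma(x)$
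of the boundary defining function, and $\sigma(0)$ is the symbol of $N.$
Replace it there by $\sigma(\chi(x)x),$ where $0\le\chi\le1,$ $\chi=0$ for
$t\ge0$ and $\chi=1$ for $t\le-\frac12.$ Quantization gives an elliptic family
$\tP\in\Psi^m_{\cu}(M/B;E,F)$ with the same principal symbol as $N$ on
$\{t\ge0\}.$ Let $R$ be a parametrix for it, so that $S=\tP R-\Id$ and
$S'=\Id-R\tP$ have order $-\infty.$ The product
\[
\hP=\begin{pmatrix}\Id&0\\-R&\Id\end{pmatrix}
\begin{pmatrix}\tP&-\Id\\\Id&0\end{pmatrix}
\begin{pmatrix}\Id&R\\0&\Id\end{pmatrix}
=\begin{pmatrix}\tP&S\\S'&2R-R\tP R\end{pmatrix}
\]
is invertible from $H^m(E)\oplus L^2(F)$ to $L^2(F)\oplus H^m(E),$ since each
factor is invertible.

Choose smooth real functions $\alpha(t),$ $\beta(t)$ with
$\alpha^2+\beta^2=1,$ such that $\alpha=1$ near $(-\infty,0]$ and $\beta=1$
near $[\ell,\infty).$ We also regard them as functions on $M,$ with $\alpha=1$
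and $\beta=0$ off the collar. Then $\gamma=\alpha\beta$ is compactly supported
in $0<t<\ell,$ and \emph{$\alpha$ has compact support in the interior of $M.$}
Let $z=-e^{i\ell s}$ and $\zeta=z-1.$ The function $1+\zeta\beta^2$ on
$[0,\ell]$ equals $1$ near $0$ and $z$ near $\ell,$ so it extends to a smooth
function $w$ on $\bbR$ with $w(t+\ell)=zw(t).$ Multiplication by $w$ maps
$\cK^k_r$ to $\cK^k_s.$ For either bundle and any $k$ we can therefore define
\begin{equation}
U_s=\begin{pmatrix}w&\zeta\gamma\\\zeta\gamma&1+\zeta\alpha^2\end{pmatrix}:
\cK^k_r\oplus H^k\longrightarrow\cK^k_s\oplus H^k.
\label{U}
\end{equation}
In the off-diagonal entries, the slab $(0,\ell)\times Y_b$ in the collar is
identified with the same slab in the cylinder. A section supported in it is
extended by zero on $Z_b,$ and quasi-periodically on the cylinder.

Over $0\le t\le\ell$ we have $U_s=\Id+(z-1)\Theta,$ where $\Theta$ is the
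orthogonal projection of $\bbC^2$ onto the line through $(\beta,\alpha).$ On
the rest of $Z_b$ it is multiplication by $z$ or by $1.$ So $U_s$ is
invertible, and its inverse is given by the same formula with $\bar z$ in
place of $z.$ It depends continuously on $(s,b),$ and $U_{\pm r}=\Id$ because
$z=1$ at $s=\pm r.$

Let $W_s=U_s\oplus\Id,$ where the identity acts on the second summand in the
domain or range of $\hP.$ Matrix multiplication gives
\begin{multline}
(N_s\oplus\hP)W_s-W_s(N_r\oplus\hP)\\
=\begin{pmatrix}
N_sw-wN_r&\zeta(N_s\gamma-\gamma\tP)&-\zeta\gamma S\\
\zeta(\tP\gamma-\gamma N_r)&\zeta[\tP,\alpha^2]&-\zeta\alpha^2S\\
\zeta S'\gamma&\zeta S'\alpha^2&0
\end{pmatrix}.
\label{error}
\end{multline}
Every entry is compact, for the following reasons.
\begin{itemize}
\item In the last row and column, an operator of order $-\infty$ is multiplied
by a function vanishing near $\pa M,$ so (C1) applies.
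\item The entry $N_sw-wN_r$ is induced by $[N,w],$ so it has order $m-1$ on a
closed manifold. Similarly $[\tP,\alpha^2]\in x\Psi^{m-1}_{\cu}.$
\item For the remaining two entries, take $\psi\in\CIc((0,\ell))$ equal to $1$
near the support of $\gamma.$ Commutators with $\psi$ are compact, as in the
previous item, so modulo compact operators we may replace $N_s,$ $N_r,$ $\tP$
by $\psi N_s\psi,$ $\psi N_r\psi,$ $\psi\tP\psi.$ These three operators have
the same principal symbol. Both entries then become operators of order $m-1$
with kernels compactly supported in the slab.
\end{itemize}

This proves \eqref{key}. By \eqref{ends}, the difference \eqref{error}
vanishes at $s=\pm r.$ Thus $N_s\oplus\hP$ differs from the invertible family
$W_s(N_r\oplus\hP)W_s^{-1}$ by a compact family which vanishes over $T_0,$ and
so its index is zero. Since $\hP$ is invertible, $(N_s)$ has index zero. Now
apply Proposition~\ref{circle}.
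\end{proof}

\section{Invertible perturbations}\label{S.inv}

Proposition~\ref{cob} will allow us to make $P$ Fredholm. To correct the index
of the result we use operators of shift type. We keep the cut-off function
$\beta$ from the last section.

\begin{proposition}\label{shift}
If $\dim Z\ge2,$ every class in $K^0(B)$ is the index of a Fredholm family on
$L^2(F)$ belonging to $\Id+\Psi^{-\infty}_{\cu}(M/B;F).$
\end{proposition}

\begin{proof}
Let $a_0(s)=-2/(1+is).$ The unitary operator
\[
\Id+a_0(D_t)=(\pa_t-1)(\pa_t+1)^{-1}
\]
preserves $L^2(0,\infty),$ because $(\pa_t+1)^{-1}$ maps this space onto
$H^1_0(0,\infty).$ Its restriction is an isometry whose cokernel consists of
the solutions of $v'+v=0,$ so it has index $-1.$ If $a\in\CIc(\bbR)$ is
uniformly close to $a_0,$ the compression of $\Id+a(D_t)$ to $L^2(0,\infty)$
also has index $-1.$ So does $g=\Id+\beta a(D_t)\beta,$ which differs from
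this compression by a Hilbert--Schmidt operator.

A vector bundle $V$ over $B$ embeds in a trivial bundle, and hence, by general
position, as a smooth subbundle of the bundle with fibres $\CI(Y_b;F).$ The
orthogonal projection $\Pi_V$ onto it is a smooth family of smoothing
operators. By (C2),
\[
G_V=\Id+\beta a(D_t)\Pi_V\beta\in\Id+\Psi^{-\infty}_{\cu}(M/B;F).
\]
This family acts as $g\otimes\Id$ on $L^2(0,\infty)\otimes V\subset L^2(F),$
and as the identity on the orthogonal complement. Its null space and cokernel
are the bundles $\nul(g)\otimes V$ and $\nul(g^*)\otimes V,$ so
$\ind G_V=-[V].$ Thus $G_{V'}^*G_V$ has index $[V']-[V].$
\end{proof}

\begin{theorem}[Melrose and Rochon]\label{main}
Let $M\longrightarrow B$ be a smooth fibration of compact manifolds whose
fibre $Z$ is connected and has non-empty boundary. For every elliptic family
$P\in\Psi^m_{\cu}(M/B;E,F),$ $m\in\bbR,$ there is a family
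$Q\in\Psi^{-\infty}_{\cu}(M/B;E,F)$ such that $P+Q$ has an inverse in
$\Psi^{-m}_{\cu}(M/B;F,E).$ In particular
$P_b+Q_b:\dCI(Z_b;E)\longrightarrow\dCI(Z_b;F)$ is invertible for every
$b\in B.$
\end{theorem}

\begin{proof}[Proof when $\dim Z\ge2$]
By Proposition~\ref{cob} and Lemma~\ref{zero} there is a family
\[
q\in\CIc\big((-r,r);\Psi^{-\infty}(\pa M/B;E,F)\big)
\]
such that $I(P,s)+q(s)$ is invertible for $|s|\le r,$ and so for all real $s.$
By (C2) and (C3), $P'=P+\beta q(D_t)\beta$ is a Fredholm family from $H^m(E)$
to $L^2(F).$ Proposition~\ref{shift} gives $G\in\Id+\Psi^{-\infty}_{\cu}$ with
$\ind(GP')=0.$ Lemma~\ref{zero}, now over $(B,\emptyset),$ gives
$\kappa\in\Psi^{-\infty}_{\cu}$ such that $GP'+\kappa$ is invertible from
$H^m(E)$ to $L^2(F).$ This family differs from $P$ by a family of order
$-\infty,$ and its inverse lies in the calculus by (C3).
\end{proof}

\section{One-dimensional fibres}\label{S.one}

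When $Z$ is an interval, the indicial family acts on a finite dimensional
space and Lemma~\ref{zero} does not apply to it. Instead we construct an
invertible model family and deform it. We write $\equiv$ for equality modulo
$\Psi^{-\infty}_{\cu}.$

\begin{proof}[Proof of Theorem~\ref{main} when $\dim Z=1$]
Choose a fibre metric equal to $dx^2/x^4$ for $x\le\epsilon.$ In this proof
$t$ denotes signed arc length from the midpoint of $\{x\ge\epsilon\}.$ It
identifies the interior of each fibre with $\bbR,$ up to the reflection
$\rho u(t)=u(-t).$ Near the boundary $|t|-1/x$ depends only on $b,$ so the
cusp algebras of the fibres become one fixed algebra on $\bbR.$ It contains
the Fourier multipliers by classical symbols. Composition with $\rho$
preserves $\Psi^{-\infty}_{\cu},$ because smoothing terms between the two ends
are allowed. We identify $E$ and $F$ with the pull-backs of their restrictions
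to the midpoints.

We first construct a scalar involution $J\in\Psi^0_{\cu}$ which anticommutes
with $\rho$ and has principal symbol $\pm1$ at $\pm dt.$ Let $\lambda(s)$ be
smooth, even, positive and equal to $|s|$ for $|s|\ge1,$ and put
$h(s)=s/\lambda(s).$ The operator $A=D_t+i\tanh t$ reverses parity and
satisfies $A^*A=D_t^2+1.$ The null space of $A^*$ is spanned by the even
function $1/\cosh t.$ So $A\lambda(D_t)^{-1}$ is an isomorphism from the even
to the odd functions in $L^2(\bbR).$ The same holds for the nearby operator
\[
G=\big(D_t+i(\tanh t)\,c(D_t)\big)\lambda(D_t)^{-1}\equiv h(D_t),
\]
provided $c\in\CIc(\bbR;[0,1])$ is even and equals $1$ on a sufficiently long
interval. Let $e=\frac12(\Id+\rho).$ Then $L=Ge+G^*(\Id-e)$ reverses parity
and is invertible on $L^2.$ Since $G\equiv G^*,$ it lies in $\Psi^0_{\cu}$ and
$L\equiv h(D_t).$ By (C3) we have $L^{-1}\in\Psi^0_{\cu},$ and
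$L^{-1}\equiv L$ because $L^2\equiv\Id.$ Therefore
\[
J=Le+L^{-1}(\Id-e)\equiv h(D_t),\qquad J^2=\Id,\qquad\rho J=-J\rho.
\]

The complementary projections $\Pi_\pm=\frac12(\Id\pm J)$ are exchanged by
reflection. So are the values $\sigma_\pm$ of the principal symbol of $P$ at
the covectors $\pm dt$ over the midpoint. Hence
\[
P_0=(\sigma_+\Pi_++\sigma_-\Pi_-)\lambda(D_t)^m
\]
is a globally defined family, with inverse
$\lambda(D_t)^{-m}(\sigma_+^{-1}\Pi_++\sigma_-^{-1}\Pi_-).$

Contracting each fibre to its midpoint, linearly in the coordinate
$\arctan t,$ joins the principal symbol of $P$ to that of $P_0.$ So there is a
smooth path of elliptic families $P_\mu,$ $0\le\mu\le1,$ from $P_0$ to
$P_1=P,$ with a smooth path of parametrices $R_\mu.$ We have
\[
P_\nu\equiv\big(\Id+(P_\nu-P_\mu)R_\mu\big)P_\mu,
\]
and the first factor is invertible on $L^2(F)$ whenever $|\nu-\mu|$ is smaller
than a fixed positive constant. Multiplying $P_0$ by finitely many such
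factors gives an invertible family congruent to $P.$ Its inverse lies in the
calculus by (C3).
\end{proof}

\section*{Appendix: Cusp calculus}

Let $x$ be a defining function for the fibrewise boundary $\pa M$ which
induces the cusp structure. Choose a product decomposition near $\pa M,$
compatible with the fibration. Put $t=1/x-c_0,$ with $c_0$ so large that the
\emph{collar} $\{t>-1\}$ lies in the product neighbourhood, and write
$D_t=-i\pa_t.$ Over the collar, the bundles and their metrics are pulled back
from $\pa M,$ and the fibre density is the product of $dt$ with a fibre
density on $\pa M.$ We discard the trivial case of bundles of rank zero. The
bundle over $B$ of cusp Sobolev spaces of order $k$ is denoted by $H^k(E),$
and $L^2(E)=H^0(E).$ Its fibres are the usual Sobolev spaces of a manifold
with a cylindrical end. Smooth sections vanishing to infinite order at the
boundary form the space $\dCI.$

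We use the same algebra as \cite{MR}. That is, $\pa Z$ is treated as a single
hypersurface even if it is disconnected, so normal operators may contain
smoothing terms between its components. The following are the basic
properties of the calculus, due to Mazzeo and Melrose \cite{MM}; for the
translation-invariant operators see also \cite{Melrose}. Their proofs allow
smooth parameters and do not use connectedness of the hypersurface.

\begin{itemize}
\item[(C1)] Cusp operators form a filtered algebra, closed under adjoints and
preserving $\dCI.$ The principal symbol map on $\Psi^m_{\cu}$ is
multiplicative and surjective, with null space $\Psi^{m-1}_{\cu}.$ An elliptic
family has a parametrix modulo $\Psi^{-\infty}_{\cu}.$ Elements of
$\Psi^m_{\cu}$ are bounded from $H^{k+m}$ to $H^k,$ and those of
$x\Psi^{m-1}_{\cu}=\Psi^{m-1}_{\cu}x$ are compact between these spaces.

\item[(C2)] The normal operator $N$ of $P\in\Psi^m_{\cu}$ is a
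translation-invariant pseudodifferential operator on $\bbR\times\pa Z_b.$ Its
kernel decreases rapidly, with all derivatives, as $|t-t'|\to\infty,$ and its
principal symbol is the restriction of that of $P$ to the boundary. The
indicial family is defined by $N(e^{ist}u)=e^{ist}I(P,s)u.$ If $P$ is
elliptic, $I(P,s)$ is a smooth family of elliptic operators of order $m$ on
$\pa Z_b,$ invertible for $|s|$ large, uniformly in $b.$ If
$q\in\CIc(\bbR;\Psi^{-\infty}(\pa M/B;E,F)),$ and $\beta(t)$ is smooth,
supported in the collar and equal to $1$ near $\pa M,$ then
$\beta q(D_t)\beta$ lies in $\Psi^{-\infty}_{\cu}$ and has indicial family
$q.$

\item[(C3)] An elliptic family $P$ is Fredholm from $H^m(E)$ to $L^2(F)$ if
and only if $I(P,s)$ is invertible for all real $s.$ It then has a parametrix
$R\in\Psi^{-m}_{\cu}$ for which $S_1=\Id-RP$ and $S_2=\Id-PR$ have smooth
kernels vanishing to infinite order at the boundary. Consequently, if $P$ is
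invertible from $H^m(E)$ to $L^2(F)$ on each fibre, then
\[
P^{-1}=R+S_1R+S_1P^{-1}S_2\in\Psi^{-m}_{\cu}(M/B;F,E),
\]
since the last term has a kernel of the same kind as $S_1$ and $S_2.$
\end{itemize}

\end{document}
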